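\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\def\HH{\mathbf{H}}
\def\RR{\mathbf{R}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\T{\mathscr{T}}
\def\W{\mathscr{W}}
\def\aut{\mathrm{Aut}}
\def\isom{\mathrm{Isom}}
\def\p{\partial}
\def\se{\subseteq}
\def\fhi{\varphi}
\def\epsi{\varepsilon}

\begin{document}

\title[Rigidity and Deformations]{Rigidity and Deformations of Actions\\ on Infinite Dimensional Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Burger, Iozzi and Monod~\cite{BIM} attached to every tree $\T$ and every $\lambda>1$ an action $\pi_\lambda$ of $\aut(\T)$ on a real hyperbolic space $\HH^\alpha$, which multiplies all translation lengths by $\ln\lambda$. Their classification theorem~\cite[Theorem~C]{BIM} concerns closed groups of automorphisms of a regular tree of finite valence which are triply transitive at infinity. Such a group has exactly one irreducible action on $\HH^\infty$ for each value of a single translation length, and this action comes from some $\pi_\lambda$.

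We have two aims. The first is to find the exact hypothesis under which this classification holds, among all closed nonelementary automorphism groups of locally finite trees. The second is to show what replaces it otherwise: there is one parameter for each closed geodesic, and these parameters are independent. This second result is not confined to trees. It holds for every locally compact group with a nonelementary, metrically proper, convex cobounded action on $\HH^\alpha$.

All actions are continuous and isometric. An action is \emph{nonelementary} if it preserves no nonempty finite subset of the space or of its boundary. An \emph{irreducible action} is a nonelementary action $\pi$ on a real hyperbolic space, of any dimension, with no proper invariant hyperbolic subspace. We write $\ell_\pi(g)$ for the translation length of $\pi(g)$.

\begin{thmintro}\label{thm_tree}
Let $\T$ be a locally finite tree, let $G<\aut(\T)$ be a closed nonelementary subgroup with limit set $\Lambda\se\p\T$, and let $a\in G$ be hyperbolic. The following are equivalent:
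\begin{enumerate}
\item[(i)] $G$ is doubly transitive on $\Lambda$.
\item[(ii)] For every $\ell>0$ there is, up to equivalence, exactly one irreducible action $\pi$ of $G$ with $\ell_\pi(a)=\ell$.
\item[(iii)] There is a finite set $F\se G$ such that every irreducible action $\pi$ of $G$ is determined up to equivalence by $\ell_\pi|_F$.
\end{enumerate}
If they hold, every irreducible action of $G$ is the irreducible component of some $\pi_\lambda|_G$.
\end{thmintro}

Thus the classification extends to $\mathbf{PSL}_2(k)$ and to the other simple algebraic groups of rank one over a non-Archimedean local field $k$. For the universal groups $U(F)$ of Burger and Mozes~\cite{BM}, with $F<S_r$ and $r\geq3$, it holds if and only if $F$ is doubly transitive.

\medskip

We turn to the general setting. Let $G$ be a locally compact group with a metrically proper nonelementary action on a space $X$ of one of the following two kinds, and let $\Lambda$ be its limit set:
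\begin{enumerate}
\item[(T)] $X$ is a locally finite tree.
\item[(H)] $G$ acts on $\HH^\alpha$, the space $X$ is the closed convex hull of $\Lambda$, and $X$ has \emph{bounded geometry}: for some $r_0$ and $N_0$, every ball of radius $r_0+1$ in $X$ is covered by $N_0$ balls of radius $r_0$.
\end{enumerate}
Bounded geometry is automatic if $\alpha$ is finite or if $G$ is cobounded on $X$, and it is inherited by closed nonelementary subgroups.

Let $\ell(g)$ be the translation length in $X$. A \emph{closed geodesic} is the $G$-orbit $c$ of the unoriented axis of a hyperbolic element $g\in G$. For any action $\pi$ of $G$, the \emph{stretch factor}
$$\sigma_\pi(c):=\ell_\pi(g)/\ell(g)$$
depends only on $c$ (Lemma~\ref{lem_stretch}). Our main result says that these numbers satisfy no relation.

\begin{thmintro}\label{thm_deform}
Let $G$ and $X$ be as in {\upshape(T)} or {\upshape(H)}, and let $c_1,\dots,c_n$ be distinct closed geodesics. There is $\epsi>0$ with the following property. For all $\lambda_1,\dots,\lambda_n\in(0,\epsi]$ with $\max\lambda_i\leq(1+\epsi)\min\lambda_i$, there is an irreducible action $\pi$ of $G$ such that
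$$\sigma_\pi(c_i)=\lambda_i\qquad(1\leq i\leq n),$$
and whose orbits are equivariantly quasi-isometric to the orbits in $X$.
\end{thmintro}

The number of closed geodesics is either one or infinite, and we deduce:

\begin{corintro}\label{cor_dich}
Let $G$ and $X$ be as in {\upshape(T)} or {\upshape(H)}.
\begin{enumerate}
\item[(i)] If $G$ is doubly transitive on $\Lambda$, then $\ell_\pi$ is a positive multiple of $\ell$ for every irreducible action $\pi$, and this multiple determines $\pi$.
\item[(ii)] Otherwise, for every finite set $F\se G$ there is a continuum of irreducible actions whose length functions agree on $F$, are positive on all hyperbolic elements, and are pairwise non-proportional.
\end{enumerate}
\end{corintro}

By Caprace, Cornulier, Monod and Tessera~\cite[Theorem~D]{CCMT}, a group as in~(i) is, modulo a compact normal subgroup, a simple Lie group of rank one or a group of tree automorphisms. Every other group in our setting falls under~(ii), and in particular every discrete one.

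Some finiteness assumption is needed: in Section~\ref{sec_rado} we give a closed group of automorphisms of a tree of infinite valence which has infinitely many closed geodesics and still obeys the classification. We do not know whether bounded geometry can be dropped from~(H) when properness is kept, and we do not determine the exact range of the stretch factors.

\medskip

One-parameter classifications were obtained after~\cite{BIM} by Monod and Py for $\isom(\HH^n)$ and $\isom(\HH^\infty)$~\cite{MP1,MP2}. Duchesne and Simon~\cite{DS} unified and extended these results, still under a hypothesis of triple transitivity. They also proved that an irreducible action is determined by its length function. Given that result, the sufficiency of double transitivity is a short argument; the substance of this paper is Theorem~\ref{thm_deform}. Deformations in $\isom(\HH^\infty)$ have been produced by bending, by Xu~\cite{Xu} for surface groups and in~\cite{DS} for amalgams over $\mathbf{Z}$. Our construction uses no splitting of the group. Representations of tree groups preserving a form of higher index are studied by Viola~\cite{Viola}.

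\begin{rem*}
Several ingredients are adapted from classical sources. The measure of Section~\ref{sec_gauss} is a dimension-free form of the Crofton measure on hyperplanes, for which see~\cite{Rob,CD}. Formula~\eqref{eq_K} is a continuous analogue of a product of reflections in the geometric representation of a right-angled Coxeter group. Section~\ref{sec_compl} rests on the maximum entropy completion of Dempster~\cite{Dem} and on its description by triangular factorization, due to Dym and Gohberg~\cite{DG}. The kernels which distinguish closed geodesics imitate the counting functions of Brooks, as used in~\cite{BF}.
\end{rem*}

The paper is organized in this way. Section~\ref{sec_length} treats closed geodesics and reduces Theorem~\ref{thm_tree} and Corollary~\ref{cor_dich} to Theorem~\ref{thm_deform}. In Section~\ref{sec_walls} we build actions from kernels on a space of walls and compute their stretch factors to second order. Sections~\ref{sec_gauss} and~\ref{sec_compl} supply the walls and the kernels in case~(H); they are not needed for trees. Theorem~\ref{thm_deform} is proved in Section~\ref{sec_deform}, and Section~\ref{sec_rado} contains the example of infinite valence.

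\section{Length Functions and Closed Geodesics}\label{sec_length}

A kernel $K$ on $X$ is \emph{of hyperbolic type} if $K(x,y)=\cosh d(\Psi x,\Psi y)$ for some map $\Psi$ from $X$ to a real hyperbolic space. We shall use the following known facts.

\begin{enumerate}
\item[(K1)] If $K$ is of hyperbolic type, continuous and $G$-invariant, then $\Psi$ can be chosen equivariant for a continuous action of $G$ (\cite{MP2}, see also~\cite[\S1.2]{Mon}).
\item[(K2)] If $K$ is of hyperbolic type, so is $K^u$ for $0<u\leq1$ (\cite{MP2}, see also~\cite[Theorem~1.4]{Mon}).
\item[(K3)] A nonelementary action on $\HH^\alpha$ has a unique minimal invariant hyperbolic subspace, its \emph{irreducible component}~\cite[Proposition~4.3]{BIM}.
\item[(K4)] Two irreducible actions of a group with the same length function are equivalent~\cite{DS}.
\item[(K5)] A nonelementary group of isometries of a complete CAT($-1$) space contains hyperbolic elements, its limit set $\Lambda$ is uncountable, and the pairs of fixed points of hyperbolic elements are dense in $\Lambda\times\Lambda$; see~\cite[Chapters~6 and~7]{DSU}.
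\end{enumerate}

Let $G$ and $X$ be as in (T) or (H).

\begin{lemma}\label{lem_stretch}
If the hyperbolic elements $g,g'$ define the same closed geodesic, then $\ell_\pi(g)/\ell(g)=\ell_\pi(g')/\ell(g')$ for every action $\pi$.
\end{lemma}

\begin{proof}
After conjugating and inverting, we may assume that $g$ and $g'$ translate the same line in the same direction. Put $n'=\lfloor n\ell(g)/\ell(g')\rfloor$. The elements $g^{-n}g'^{n'}$ move a point of this line by at most $\ell(g')$, so they stay in a compact set. Hence $d(y,\pi(g^n)y)-d(y,\pi(g'^{n'})y)$ is bounded. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem_closed}
\begin{enumerate}
\item[(i)] The $G$-orbit of the pair of endpoints of an axis is closed in the space of pairs of distinct points of $\p X$.
\item[(ii)] If there are only finitely many closed geodesics, then $G$ is doubly transitive on $\Lambda$.
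\end{enumerate}
\end{lemma}

\begin{proof}
{\it (i)} Let $L$ be the axis of $a$ and $x\in L$. If the endpoints of $g_nL$ converge to two distinct points, then the lines $g_nL$ meet a fixed ball. Multiplying $g_n$ on the right by a power of $a$, we may assume that $g_nx$ is bounded. Then $(g_n)$ has a cluster point in $G$, and it sends the endpoints of $L$ to the limit pair.

{\it (ii)} By (i) and (K5), the space of pairs of distinct points of $\Lambda$ is a finite union of closed orbits, each consisting of pairs of endpoints of axes. Every orbit is therefore open. Let $\xi,\eta,\eta'\in\Lambda$ be distinct, and let $g$ be hyperbolic with repelling point $\xi$ and attracting point $\eta'$. Then $g^n(\xi,\eta)\to(\xi,\eta')$, so $(\xi,\eta)$ and $(\xi,\eta')$ are in the same orbit. The same holds when we change the first coordinate, and any two pairs are joined by such changes.
\end{proof}

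\begin{proof}[Proof of Corollary~\ref{cor_dich}, assuming Theorem~\ref{thm_deform}]
{\it (i)} There is only one closed geodesic, so by Lemma~\ref{lem_stretch} there is a constant $\sigma$ with $\ell_\pi=\sigma\ell$ on hyperbolic elements. We check that $\ell(g)=0$ implies $\ell_\pi(g)=0$. In case~(T), such a $g$ lies in a compact subgroup. In case~(H), every $x\in X$ lies in the closed convex hull of $\Lambda$, so it sees two points of $\Lambda$ under an angle at least $\pi/3$. It is thus uniformly close to the line joining them. All these lines are translates of one axis, so $G$ is cobounded on $X$. Subdividing $[x,gx]$, we write $g$ as a product of at most $d(x,gx)+1$ elements of a fixed compact set. Hence $\ell_\pi\leq C\ell$ for some $C$.

Thus $\ell_\pi=\sigma\ell$ on $G$. By (K5) we have $\sigma>0$, and by (K4) the number $\sigma$ determines $\pi$.

{\it (ii)} By Lemma~\ref{lem_closed} there are infinitely many closed geodesics. Choose distinct ones $c_1,\dots,c_n$, with $n\geq2$, such that $c_1,\dots,c_{n-1}$ include those of the hyperbolic elements of $F$. Apply Theorem~\ref{thm_deform} with $\lambda_1=\dots=\lambda_{n-1}=\epsi$ and let $\lambda_n$ vary. The other elements of $F$ have length zero in all these actions, because the orbits are quasi-isometric to those in $X$.
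\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tree}]
By~\cite[Theorem~A]{BIM}, the kernel $\lambda^{d(x,y)}$ on the vertices of $\T$ is of hyperbolic type for all $\lambda>1$, and it defines $\pi_\lambda$. The irreducible component of $\pi_\lambda|_G$ has length function $(\ln\lambda)\ell$. Hence (i) implies (ii), (iii) and the last assertion, by Corollary~\ref{cor_dich}(i). If (i) fails, then (ii) and (iii) fail by Corollary~\ref{cor_dich}(ii).
\end{proof}

\section{Kernels Built from Walls}\label{sec_walls}

In this section $X$ is a separable CAT($-1$) space with an action of $G$, and $o\in X$ is a base point. A \emph{wall} $h$ is given by a nonempty closed convex set $Y_h$ and a partition of its complement into two nonempty open convex \emph{sides}. We require that a geodesic not contained in $Y_h$ meet $Y_h$ at most once. Let $W(x,y)$ be the set of walls having $x$ and $y$ on different sides.

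\begin{defi}
A \emph{system of walls} is a $\sigma$-finite measure space $(\Omega,\mu)$, with a measure preserving action of $G$, which parametrizes a family of walls equivariantly. The sets $W(x,y)$ and the functions $h\mapsto d(x,Y_h)$ are required to be measurable, and
$$\mu\{h:x\in Y_h\}=0,\qquad \mu\big(W(x,y)\big)=d(x,y)\qquad\forall\,x,y\in X.$$
\end{defi}

The basic example is the set of interior points of the edges of a tree, with Lebesgue measure. We write
$$D(h,k):=d(Y_h,Y_k),\qquad \fhi(h,k):=e^{-D(h,k)/4}.$$
These functions are measurable since $X$ is separable. Identities between kernels on $\Omega$, including invariance under a given element of $G$, are understood almost everywhere.

Fix $0<t\leq1$ and put $\nu=t\mu$. Scalar products $\langle\,\,,\,\rangle$ and integral operators refer to $\nu$.

\begin{defi}
A bounded symmetric $G$-invariant measurable kernel $P\leq1$ on $\Omega$ is \emph{$t$-admissible} if $P(h,k)=1$ whenever $D(h,k)=0$, and if
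$$\langle f,f\rangle+\langle f,Pf\rangle\geq0$$
for all bounded measurable $f$ supported in a finite union of sets $W(o,x)$.
\end{defi}

Order $W(x,y)$ by the time $s(h)\in(0,d(x,y))$ at which the geodesic from $x$ to $y$ crosses $Y_h$. The image of $\mu$ under $s$ is Lebesgue measure. Put $J=1-P\geq0$ and
\begin{equation}\label{eq_K}
K(x,y):=1+\sum_{n\geq1}\ \int\limits_{\substack{h_1<\dots<h_n\\ \text{in }W(x,y)}}\ \prod_{i=1}^{n-1}J(h_i,h_{i+1})\,d\nu^n.
\end{equation}
This kernel is symmetric and $G$-invariant. If $J\leq M$ with $M\geq1$, then $1\leq K(x,y)\leq e^{Mtd(x,y)}$. For a tree with $P=0$ off the diagonal we get $K=e^{td}$, the kernel of~\cite{BIM}.

\begin{prop}\label{prop_kernel}
If $P$ is $t$-admissible, then $K$ is a continuous kernel of hyperbolic type.
\end{prop}

\begin{proof}
Write $W_x=W(o,x)$, and let $h^+$ be the side of $h$ not containing $o$. Suppose $D(h,k)>0$. Then $Y_k$ lies in one side of $h$, and $Y_h$ in one side of $k$. Following geodesics issued from $o$, we see that exactly one of three cases occurs:
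\begin{itemize}
\item[--] $Y_k\se h^+$, and then $k^+\se h^+$;
\item[--] $Y_h\se k^+$, and then $h^+\se k^+$;
\item[--] neither holds, and then $h^+\cap k^+=\varnothing$.
\end{itemize}
Since $J$ vanishes where $D=0$, we can write $J=N+N^*+\Delta$, where $N$, $N^*$ and $\Delta$ are the restrictions of $J$ to these three cases. If $N(h,k)\neq0$ and $k\in W_x$, then $h\in W_x$ and $h$ precedes $k$ in $W_x$. Thus
$$f_x:=\sum_{n\geq0}N^n\mathbf{1}_{W_x}$$
is a bounded function supported in $W_x$, and
$$Nf_x=f_x-\mathbf{1}_{W_x},\qquad K(o,x)=1+\int f_x\,d\nu.$$

Up to a null set, $W(x,y)$ is the union of $W_x\setminus W_y$ and $W_y\setminus W_x$. Let $h,k\in W(x,y)$ with $D(h,k)>0$. Then $h<k$ if and only if $h$ separates $x$ from $Y_k$. If both are in $W_y\setminus W_x$, this means $Y_k\se h^+$. If both are in $W_x\setminus W_y$, it means $Y_h\se k^+$. If $h\in W_x\setminus W_y$ and $k\in W_y\setminus W_x$, then we are in the third case and $h<k$. Conversely, a pair $(h,k)\in W_x\times W_y$ in the third case has $h\notin W_y$ and $k\notin W_x$.

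A chain of nonzero weight in~\eqref{eq_K} therefore consists of a chain in $W_x\setminus W_y$ followed by a chain in $W_y\setminus W_x$, either of which may be empty. The chains of the first kind ending at $h$ have total weight $f_x(h)$, and those of the second kind starting at $k$ have total weight $f_y(k)$. Hence
$$K(x,y)=1+\int_{W_x\setminus W_y}f_x\,d\nu+\int_{W_y\setminus W_x}f_y\,d\nu+\langle f_x,\Delta f_y\rangle.$$
On the other hand,
$$\langle f_x,(N+N^*)f_y\rangle=2\langle f_x,f_y\rangle-\int_{W_y}f_x\,d\nu-\int_{W_x}f_y\,d\nu.$$
Substituting $\Delta=(1-P)-N-N^*$, where $1$ is the constant kernel, we obtain
$$K(x,y)=K(o,x)K(o,y)-\big(2\langle f_x,f_y\rangle+\langle f_x,Pf_y\rangle\big).$$
The form in parentheses is positive semidefinite on the span of the $f_x$. Let $E$ be the associated Hilbert space. Since $K(x,x)=1$, the map $\Psi(x)=(K(o,x),f_x)$ takes values in the upper hyperboloid of $\RR\oplus E$, and $\cosh d(\Psi x,\Psi y)=K(x,y)$. The bound $K\leq e^{Mtd}$ shows that $\Psi$ is continuous.
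\end{proof}

Let $c$ be the closed geodesic of a hyperbolic element $a$ with axis $L$. Let $\W$ be the set of walls separating two points of $L$, ordered by their crossing time $s(h)\in\RR$, and let $\W_0=\{h\in\W:0\leq s(h)<\ell(a)\}$. For an invariant kernel $A$ on $\Omega$, set
$$I_c(A):=\frac1{\ell(a)}\int_{h\in\W_0}\int_{k\in\W,\ k<h}A(h,k)\,d\mu(k)\,d\mu(h).$$

\begin{prop}\label{prop_expand}
Assume that for some constant $C_1$
\begin{equation}\label{eq_sum}
\iint_{W(x,y)^2}\fhi\,d\mu^2\leq C_1\big(d(x,y)+1\big)\qquad\forall\,x,y\in X.
\end{equation}
Let $P$ be $t$-admissible with $|P|\leq C_1\fhi$, and let $\pi$ be the action defined by $K$. Then:
\begin{enumerate}
\item[(i)] $|\ln K(x,y)-t\,d(x,y)|\leq Ct^2(d(x,y)+1)$, where $C$ depends only on $C_1$.
\item[(ii)] For every closed geodesic $c$ we have $I_c(\fhi)<\infty$ and
$$\sigma_\pi(c)=t-t^2I_c(P)+o(t^2)\qquad(t\to0),$$
uniformly over all such $P$.
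\end{enumerate}
\end{prop}

\begin{proof}
{\it (i)} For $h\in W=W(x,y)$, let $f(h)$ be the total weight of the chains in~\eqref{eq_K} that end at $h$. Put $Z(s)=1+\int_{s(k)<s}f\,d\nu$. Then $K(x,y)=Z(d(x,y))$ and
\begin{equation}\label{eq_renewal}
f(h)=1+\int_{k<h}J(h,k)f(k)\,d\nu(k)=Z(s(h))-\int_{k<h}P(h,k)f(k)\,d\nu(k).
\end{equation}
With $M=1+C_1$, the first equality gives $0\leq f(h)\leq MZ(s(h))$. The function $Z$ is increasing and absolutely continuous, and
$$\ln Z(s)=\int_{s(h)<s}\frac{f(h)}{Z(s(h))}\,d\nu(h).$$
In particular $\ln Z$ is $Mt$-Lipschitz. For $k<h$ put $\rho(h,k)=f(k)/Z(s(h))$, which lies in $[0,M]$. By~\eqref{eq_renewal},
\begin{equation}\label{eq_logK}
\ln K(x,y)=t\,d(x,y)-t^2\iint_{k<h}P(h,k)\rho(h,k)\,d\mu^2.
\end{equation}
Together with~\eqref{eq_sum}, this proves~(i).

{\it (ii)} Let $x\in L$ be the point of parameter $0$ and $y=a^nx$. Dividing~\eqref{eq_sum} by $n$ and using invariance under $a$, we see that $\fhi$ is integrable on $\W_0\times\W$. In particular $e(k):=\int_\W\fhi(k,m)\,d\mu(m)$ is finite almost everywhere on $\W$. By~\eqref{eq_renewal} we have $|f(k)/Z(s(k))-1|\leq C_1Mt\,e(k)$. Since $\ln Z$ is $Mt$-Lipschitz,
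$$|\rho(h,k)-1|\leq C\min\big\{1,\ t\,e(k)+t\,|s(h)-s(k)|\big\}.$$
Replacing $\rho$ by $1$ in~\eqref{eq_logK} thus produces an error of at most
$$CC_1\,n\,t^2\iint_{\W_0\times\W}\fhi(h,k)\min\big\{1,\ t\,e(k)+t\,|s(h)-s(k)|\big\}\,d\mu^2.$$
This integral depends neither on $n$ nor on $P$, and it tends to $0$ with $t$ by dominated convergence. Divide~\eqref{eq_logK} by $n\ell(a)$ and let $n\to\infty$. The left hand side tends to $\sigma_\pi(c)$, and the integral of $P$ over $\{k<h\}\se W^2$, divided by $n\ell(a)$, tends to $I_c(P)$.
\end{proof}

\section{Gaussian Walls}\label{sec_gauss}

In this section and the next, $X$ is as in~(H).

\begin{prop}\label{prop_gauss}
The space $X$ is proper and carries a system of walls such that $\mu\{h:d(o,Y_h)=r\}=0$ for all $r$ and, for some constants $C,\beta\geq1$,
\begin{equation}\label{eq_two}
\mu\big\{h:\ d(x,Y_h)\leq r,\ d(y,Y_h)\leq r\big\}\leq Ce^{\beta r-d(x,y)/2}
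\end{equation}
for all $x,y\in X$ and $r\geq0$.
\end{prop}

We use two standard facts on Gaussian series $\gamma(v)=\sum_i\gamma_i\langle e_i,v\rangle$, where $(e_i)$ is an orthonormal basis of a separable Hilbert space and the $\gamma_i$ are independent standard Gaussian variables; see~\cite[Chapters~2, 3 and~11]{LT}. Let $S$ be a subset of the unit ball, with covering numbers $N(\epsi)$. First, if $\int_0^1\sqrt{\ln N(\epsi)}\,d\epsi$ is finite, then the series almost surely converges uniformly on $S$, and the mean of $\sup_S|\gamma|$ is bounded in terms of this integral. Secondly, if this mean is at most $m$ and $\|v\|\leq\rho$ on $S$, then $\sup_S|\gamma|\geq m+u$ with probability at most $e^{-u^2/2\rho^2}$.

\begin{proof}[Proof of Proposition~\ref{prop_gauss}]
{\it The measure.} View $\HH^\alpha$ as a hyperboloid and fix $x\in X$. In the Klein model centered at $x$, a vector $v\perp x$ of norm at most one represents the line through $x+v$. Then $\Lambda$ lies in the unit sphere, and $X$ is the part of its closed convex hull $Q_x$ inside the open ball.

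Since $X$ is geodesic, its balls of radius $n$ are covered by $N_0^n$ balls of radius $r_0$. If the rays from $x$ to $\xi,\xi'\in\Lambda$ are at most $2r_0$ apart at time $n$, then $\|\xi-\xi'\|\leq2\sinh r_0/\sinh n$. So $\Lambda$ is covered by $N_0^n$ sets of this diameter. Hence $\Lambda$ and $Q_x$ are compact, $X$ is proper, and we may assume that $\alpha$ is countable. Moreover the Gaussian series $\gamma$ converges uniformly on $\Lambda$, hence on $Q_x$, and the mean of $\sup_{Q_x}|\gamma|$ is at most a constant $m$ independent of $x$.

Restrict the continuous linear forms to the cone over $x+Q_x$, and let $\A$ be their completion for the supremum norm on $x+Q_x$. This is a separable Banach space of functions on the cone. Neither the cone nor the topological vector space $\A$ depends on $x$, so $G$ acts on $\A$. Let $\mu$ be the image of $\sqrt{\pi/2}\,e^{s^2/2}ds\otimes\mathrm{Prob}$ under
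$$(s,\gamma)\longmapsto h,\qquad h(x+v)=s+\gamma(v).$$
This measure has full support, since finite sums are dense in $\A$ and the tails of the series are small with positive probability.

Let $V$ be the span of finitely many points of $X$, including $x$, and let $\dim V=k+1$. Every $h\in\A$ defines a linear form on $V$. In the coordinates given by an orthonormal basis of $V$ beginning with $x$, the image of $\mu$ on $V^*$ is
\begin{equation}\label{eq_marg}
\sqrt{\pi/2}\,(2\pi)^{-k/2}\,e^{(s^2-\gamma_1^2-\dots-\gamma_k^2)/2}\,ds\,d\gamma_1\cdots d\gamma_k.
\end{equation}
This expression is Lorentz invariant. Evaluations generate the Borel sets of $\A$, and the sets $\{|h(x)|\leq n\}$ have finite measure. It follows that $\mu$ does not depend on $x$, and hence is $G$-invariant.

Let $\Omega\se\A$ be the open set of functions taking both signs on $X$. Each $h\in\Omega$ defines a wall, with $Y_h=\{h=0\}\cap X$ and sides $\{\pm h>0\}\cap X$. The number $d(x,Y_h)$ is the larger of the distances from $x$ to the two sides, so it is measurable in $h$. For $k=1$, formula~\eqref{eq_marg} reads $\frac12e^{(s^2-\gamma_1^2)/2}ds\,d\gamma_1$. The forms separating $x$ from $y$ are $(s,\gamma_1)=q(-\sinh u,\cosh u)$ with $q\neq0$ and $0<u<d(x,y)$. Therefore
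$$\mu\big(W(x,y)\big)=\tfrac12\,d(x,y)\int_\RR|q|e^{-q^2/2}\,dq=d(x,y).$$
If $d(x,Y_h)=r$, then $-s$ is the maximum or the minimum of $\gamma$ on $\{v\in Q_x:\|v\|\leq\tanh r\}$. By Fubini's theorem this happens only on a null set. Thus $(\Omega,\mu)$ is a system of walls with the first property.

\smallskip

{\it The estimate.} Put $\rho=\tanh r_0<1$. If $d(x,Y_h)\leq r_0$, then $|s|=|h(x)|$ is at most the supremum of $|\gamma|$ on $\{v\in Q_x:\|v\|\leq\rho\}$. Hence for $u\geq0$
\begin{multline}\label{eq_tail}
\mu\big\{h:d(x,Y_h)\leq r_0,\ |h(x)|\geq u\big\}\\
\leq \sqrt{\pi/2}\int_{|s|\geq u}e^{s^2/2-(|s|-m)_+^2/2\rho^2}\,ds\leq\frac{C}{1+u^2}.
\end{multline}
Let $n=d(x,y)\geq1$. In the coordinates $s=h(x)$, $s'=h(y)$, the density~\eqref{eq_marg} is
$$\frac1{2\sinh n}\exp\Big(\frac{2ss'\cosh n-s^2-s'^2}{2\sinh^2n}\Big)\leq\frac1{2\sinh n}\exp\Big(\frac{|ss'|}{1+\cosh n}\Big).$$
So the set where $|s|,|s'|\leq e^{n/4}$ has measure at most $Ce^{-n/2}$. Applying~\eqref{eq_tail} at $x$ and at $y$ with $u=e^{n/4}$, we get~\eqref{eq_two} for $r=r_0$. For $n<1$, use~\eqref{eq_tail} with $u=0$.

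For general $r$, cover each of the balls of radius $r$ about $x$ and $y$ by $N_0^{\lceil r\rceil}$ balls of radius $r_0$ which meet it. Two centers, one from each family, are at least $d(x,y)-2r-2r_0$ apart. Summing over all such pairs gives~\eqref{eq_two}.
\end{proof}

Let $p_h$ be the point of $Y_h$ nearest to $o$, and put $|h|=d(o,p_h)$. We write $k\prec h$ if $|k|<|h|$. Almost all pairs of walls are comparable.

Each side of a triangle in $X$ lies within distance $1$ of the union of the other two. If $p$ is the point of a closed convex set $Y$ nearest to $x$, then every geodesic from $x$ to $Y$ passes within distance $1$ of $p$.

\begin{lemma}\label{lem_geom}
\begin{enumerate}
\item[(i)] If $k\prec h$, then $d(p_h,Y_k)\leq D(h,k)+6$.
\item[(ii)] If $k\prec h$, $D(h,k)>4$ and $d(o,x)\geq|h|$, then
$$d(x,Y_h)+d(x,Y_k)\geq D(h,k)+\tfrac12\,d(x,\{p_h,p_k\})-9.$$
\item[(iii)] Let $Y,Y'$ be nonempty closed convex sets, let $p\in X$, and let $0\leq n\leq d(p,Y)-d(Y',Y)$. Then the point $p_n$ at distance $n$ from $p$ on the shortest geodesic from $p$ to $Y$ satisfies $d(p_n,Y')\leq d(p,Y')+5$.
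\end{enumerate}
\end{lemma}

\begin{proof}
{\it (i)} Let $y\in Y_h$ and $z\in Y_k$. The point $p_h$ is within $1$ of $[o,y]$, hence within $3$ of a point $u\in[y,z]\cup[z,p_k]\cup[p_k,o]$. On the first two segments $d(u,Y_k)\leq d(y,z)$. On the third, $d(o,u)\geq|h|-3$ forces $d(u,p_k)\leq3$.

{\it (ii)} Let $y\in Y_h$ and $z\in Y_k$ be nearest to $x$, and put $E=d(y,z)-D(h,k)\geq0$. The points of $[y,z]$ within $2$ of $Y_h$ form an initial segment of length at most $E+2$, and those within $2$ of $Y_k$ a terminal segment of length at most $E+2$. These segments are disjoint, and the remaining points are within $2$ of $[p_h,p_k]$. So all of $[y,z]$ is within $E+4$ of $[p_h,p_k]$. Some $u\in[y,z]$ is within $1$ of both $[x,y]$ and $[x,z]$, and then $2d(x,u)+d(y,z)\leq d(x,y)+d(x,z)+4$. Hence there is $v\in[p_h,p_k]$ with
$$d(x,v)\leq d(x,Y_h)+d(x,Y_k)-D(h,k)+8.$$
Now $v$ is within $1$ of $[o,p]$ for some $p\in\{p_h,p_k\}$. Thus $d(o,v)+d(v,p)\leq d(o,p)+2\leq d(o,x)+2$. It follows that $d(v,p)\leq d(x,v)+2$, so $d(x,p)\leq2d(x,v)+2$.

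{\it (iii)} Take $y\in Y'$ and $z\in Y$ with $d(y,z)\leq d(Y',Y)+1$. By convexity of the distance, $p_n$ is within $1$ of $[p,z]$. It is therefore within $2$ of a point $u\in[p,y]\cup[y,z]$. On the first segment $d(u,Y')\leq d(p,Y')$. On the second, $d(u,z)\geq d(p,Y)-n-2\geq d(y,z)-3$, so $d(u,y)\leq3$.
\end{proof}

Put $b=2\beta+4$ and $w(h,k)=e^{-bD(h,k)}$.

\begin{lemma}\label{lem_int}
The estimate~\eqref{eq_sum} holds, and there is a constant $C$ such that for all $k\prec h$
\begin{align}
\int_{m\prec h}w(h,m)\,\fhi(m,k)\,d\mu(m)&\leq C\fhi(h,k),\label{eq_U}\\
\int_{m\succ h}w(m,h)\,w(m,k)\,e^{|m|-|h|}\,d\mu(m)&\leq Cw(h,k)\quad\text{if }D(h,k)>4.\label{eq_V}
\end{align}
\end{lemma}

\begin{proof}
Let $p\in X$ and let $Y$ be nonempty, closed and convex. Put $r(m)=d(p,Y_m)$ and $u(m)=d(p,Y)-d(Y_m,Y)$. By~\eqref{eq_two} and Lemma~\ref{lem_geom}(iii), for $j,n\geq0$ we have $\mu\{r\leq j\}\leq Ce^{\beta j}$ and $\mu\{r\leq j,\ u\geq n\}\leq Ce^{\beta j-n/2}$. So the integral of $e^{-br+u/4}$ is uniformly bounded, that is,
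\begin{equation}\label{eq_Y}
\int e^{-b\,d(p,Y_m)}\,e^{-d(Y_m,Y)/4}\,d\mu(m)\leq Ce^{-d(p,Y)/4}.
\end{equation}
Taking $p=p_h$ and $Y=Y_k$, and using Lemma~\ref{lem_geom}(i), we get~\eqref{eq_U}.

Next, cut $[x,y]$ at points $x_i$ into unit segments, the last one possibly shorter, and put $W_i=W(x_i,x_{i+1})$. Apply~\eqref{eq_Y} first with $(p,Y)=(x_i,Y_k)$ and then with $(p,Y)=(x_j,\{x_i\})$. This bounds the integral of $\fhi$ over $W_i\times W_j$ by $Ce^{-|i-j|/4}$, whence~\eqref{eq_sum}.

Finally let $m\succ h$ and $s=d(p_m,\{p_h,p_k\})$. By Lemma~\ref{lem_geom}(i) and~(ii),
$$D(m,h)+D(m,k)\geq D(h,k)+s/2-21.$$
Also $|m|-|h|\leq s$ and $d(Y_m,\{p_h,p_k\})\leq s$. The integrand in~\eqref{eq_V} is thus at most $Cw(h,k)\,e^{-(\beta+1)d(Y_m,\{p_h,p_k\})}$. We conclude by~\eqref{eq_two} with $x=y$.
\end{proof}

\section{A Positive Definite Completion}\label{sec_compl}

In case~(H) walls cross, and an admissible kernel must equal $1$ on all crossing pairs. Extending it by zero need not give a form bounded below. We therefore choose the remaining values in a canonical way. Fix $R\geq4$ and $M\geq1$. Call a pair $(h,k)$ \emph{near} if $D(h,k)\leq R$, and \emph{far} otherwise. Put $\Omega_n=\{h:|h|\leq n\}$; these sets have finite measure.

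\begin{prop}\label{prop_compl}
There are $t_0,C>0$ with the following property. Let $0<t\leq t_0$, and let $\Phi$ be a symmetric $G$-invariant measurable function on near pairs with $|\Phi|\leq M$. Then there is a symmetric $G$-invariant kernel $P$ such that:
\begin{enumerate}
\item[(i)] $P=\Phi$ on near pairs and $|P|\leq Ct\fhi$ on far pairs.
\item[(ii)] $\langle f,f\rangle+\langle f,Pf\rangle\geq0$ for all $f\in L^2(\Omega_n,\nu)$ and all $n$.
\item[(iii)] For each $n$, the restriction of $P$ to $\Omega_n\times\Omega_n$ depends continuously on $\Phi$, for the $L^\infty$ norms.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale the weights to $w=e^{b(R-D)}$ and $\fhi=e^{(R-D)/4}$. Then $1\leq\fhi\leq w$ on near pairs and $w\leq\fhi\leq1$ on far pairs. Let $C_0$ be a constant for which~\eqref{eq_U} and~\eqref{eq_V} hold with these weights. We assume that $\delta:=MC_0t\leq1/14$.

\smallskip

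{\it Step 1: a fixed point.} Let $\B$ be the set of pairs $(\theta,P)$ of measurable functions on $\{(h,k):k\prec h\}$ with $|\theta|\leq2Mw$ and $|P|\leq M\fhi$. We extend $P$ by symmetry and $\theta$ by zero. The set $\B$ is complete for the norm
$$\|(\theta,P)\|=\operatorname*{ess\,sup}_{k\prec h}\ e^{-|h|}\max\Big\{\frac{|\theta(h,k)|}{w(h,k)},\ \frac{|P(h,k)|}{\fhi(h,k)}\Big\}.$$
For a measurable set $S\se\Omega$ and for $k\prec h$, put
\begin{align*}
U(h,k)&=\int_{m\in S,\ m\prec h}\theta(h,m)P(m,k)\,d\nu(m),\\
V(h,k)&=\int_{m\in S,\ m\succ h}\theta(m,h)\theta(m,k)\,d\nu(m),
\end{align*}
the latter for far pairs only. Define
$$F_S(\theta,P)=\begin{cases}(\Phi-U,\ \Phi)&\text{on near pairs,}\\ (V,\ U+V)&\text{on far pairs.}\end{cases}$$
By Lemma~\ref{lem_int} we have $|U|\leq2M\delta\fhi$ and $|V|\leq4M\delta w$. Hence $F_S$ preserves $\B$. If two elements of $\B$ are at distance $\Delta$, the same lemma gives
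$$|U-U'|\leq3\delta\Delta e^{|h|}\fhi,\qquad|V-V'|\leq4\delta\Delta e^{|h|}w.$$
So $F_S$ is a contraction of ratio $7\delta\leq1/2$. Let $(\theta_S,P_S)$ be its fixed point, and set $P=P_\Omega$. On far pairs $|P|\leq6M\delta\fhi$, which gives~(i). Replacing $\Phi$ by $\Phi'$ moves the fixed point by at most $2\|\Phi-\Phi'\|_\infty$, which gives~(iii).

Suppose that $S\supseteq\Omega_n$. Replacing $S$ by $\Omega$ changes $U(h,k)$ only when $|h|>n$, and thus by at most $2M\delta e^{|h|-n}\fhi$. By~\eqref{eq_V}, it changes $V(h,k)$ by at most $4M\delta e^{|h|-n}w$. So $F_S$ and $F_\Omega$ differ by at most $6M\delta e^{-n}$, and
\begin{equation}\label{eq_conv}
\|(\theta_S,P_S)-(\theta_\Omega,P)\|\leq Me^{-n}\qquad\text{whenever }S\supseteq\Omega_n.
\end{equation}

\smallskip

{\it Step 2: factorization.} Suppose now that $S$ is contained in some $\Omega_n$. View $\theta=\theta_S$ and $P_S$ as integral operators on $L^2(S,\nu)$; their kernels are bounded. As $\theta$ is a Volterra operator, $I-\theta$ is invertible.

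The fixed point equation gives $P_S=\theta+\theta P_S$ on $\{k\prec h\}$. Thus $(I-\theta)(I+P_S)-I$ has a kernel supported in $\{h\prec k\}$. The same then holds for $(I-\theta)(I+P_S)(I-\theta)^*-I$. This last operator is symmetric, so it vanishes. Therefore $T=I+P_S$ is positive and invertible, with
$$T^{-1}=(I-\theta)^*(I-\theta)=I-\theta-\theta^*+\theta^*\theta.$$
On far pairs with $k\prec h$ we have $\theta=V=\theta^*\theta$. So the kernel of $T^{-1}-I$ vanishes on far pairs. Taking $S=\Omega_n$ and letting $n\to\infty$, we deduce~(ii) from~\eqref{eq_conv}.

\smallskip

{\it Step 3: invariance.} For $S$ as in Step~2, we claim that $T$ is the only positive invertible operator on $L^2(S,\nu)$ such that $T-I$ is Hilbert--Schmidt with kernel $\Phi$ on near pairs, and the kernel of $T^{-1}-I$ vanishes on far pairs. Indeed, if $T'$ is another one, then $T-T'$ and $T'^{-1}-T^{-1}$ have disjointly supported kernels. Hence
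$$0=\mathrm{Tr}\big((T-T')(T'^{-1}-T^{-1})\big)=\big\|T^{-1/2}(T-T')T'^{-1/2}\big\|_{\mathrm{HS}}^2.$$
This characterization does not involve the base point. It follows that $P_{gS}(gh,gk)=P_S(h,k)$ on $S\times S$, for every $g\in G$. Take $S=\Omega_n$ and note that $gS\supseteq\Omega_{n-d(o,go)}$. By~\eqref{eq_conv}, in the limit $P(gh,gk)=P(h,k)$.
\end{proof}

\section{Construction of the Deformations}\label{sec_deform}

Let $c_1,\dots,c_n$ be distinct closed geodesics, represented by the axes $L_i$ of elements $a_i$. In case~(T) we use the interior points of edges as walls; then~\eqref{eq_sum} is clear. In case~(H) we use the walls of Section~\ref{sec_gauss}.

\begin{lemma}\label{lem_detect}
There are $R\geq4$ and symmetric $G$-invariant measurable kernels $A_1,\dots,A_n$, with values in $\{0,1\}$ and supported in $\{0<D\leq R\}$, such that
$$I_{c_j}(A_j)>0,\qquad I_{c_i}(A_j)=0\quad\text{for }i\neq j.$$
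In case {\upshape(T)} they define bounded operators on $L^2(\Omega,\mu)$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\xi^\pm$ be the endpoints of $L_j$. By Lemma~\ref{lem_closed}(i) they have disjoint open neighbourhoods $U^\pm\se\p X$ such that no translate of any $L_i$ with $i\neq j$ has an endpoint in each of them. For a side $H$ of a wall, let $\p H$ be its set of accumulation points in $\p X$. Let $E_j$ be the set of pairs of walls with $D>0$ such that, for some $g\in G$, one of them has a side $H^-$ with $\p H^-\se gU^-$ and the other has a side $H^+$ with $\p H^+\se gU^+$. If a wall separates two points of a line, then each of its sides contains a half-line. So for $i\neq j$, no pair of $E_j$ consists of two walls crossing $L_i$.

In case~(T), choose two edges of $L_j$ so far towards $\xi^-$ and $\xi^+$ that the product of their interiors lies in $E_j$. Let $A_j$ be the characteristic function of the $G$-orbit of this product and of its transpose. Only two orbits of edges are involved and the tree is locally finite, so each edge is paired with a bounded number of others. Hence $A_j$ is a bounded operator. Clearly $I_{c_j}(A_j)>0$.

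In case~(H), the side $H=\{h>0\}$ has $\p H=\{h\geq0\}\cap\p X$. Thus the conditions on the sides are open, and $E_j$ is measurable. In the Klein model centered at $o$, consider the functions $h^\pm(v)=\langle v,\xi^\pm\rangle-1+\eta$, with $\eta>0$ small. They take both signs on $L_j$, and the sets $\{h^\pm\geq0\}\cap Q_o$ are disjoint and meet $\p X$ inside $U^\pm$. These properties persist in a neighbourhood of $(h^-,h^+)$, and $\mu$ has full support. So a set of positive measure of pairs in $E_j$ crosses $L_j$. For $R$ large, the characteristic function $A_j$ of $E_j\cap\{D\leq R\}$ therefore has $I_{c_j}(A_j)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_deform}]
Put $I_j=I_{c_j}(A_j)$. Put $b_j=0$ in case~(T), and $b_j=I_{c_j}(\mathbf{1}_{\{D\leq R\}})$ in case~(H). These numbers are finite since $I_{c_j}(\fhi)<\infty$. For $z\in[0,2]^n$ define
$$A_z=\sum_{j=1}^n\frac{b_j+z_j}{I_j}\,A_j\ \geq0.$$
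In case~(T), let $P_z=-A_z$ off the diagonal. In case~(H), let $P_z$ be the kernel which Proposition~\ref{prop_compl} associates to $\Phi=1-A_z$, with $M$ chosen independently of $z$. For all small $t$ and all $z$, the kernel $P_z$ is $t$-admissible; in case~(T) this is because its operator norm on $L^2(\nu)$ is $O(t)$. Moreover $|P_z|\leq C_1\fhi$, with $C_1$ independent of $t$ and $z$.

Let $K_z$ and $\pi_z$ be the kernel and the action given by Proposition~\ref{prop_kernel} and~(K1). By Lemma~\ref{lem_detect} and Proposition~\ref{prop_compl}(i), we have $I_{c_i}(P_z)=-z_i+O(t)$. So Proposition~\ref{prop_expand}(ii) gives
$$\sigma_{\pi_z}(c_i)=t+t^2z_i+o(t^2),$$
uniformly in $z$. Fix $t\leq1$ so small that the error is at most $t^2/2$, and that $Ct<1$ in Proposition~\ref{prop_expand}(i).

We claim that $\ell_{\pi_z}(a)$ is continuous in $z$ for each $a\in G$. By~\eqref{eq_K} and Proposition~\ref{prop_compl}(iii), the numbers $d_m(z)=\cosh^{-1}K_z(o,a^mo)$ are continuous in $z$. There is a universal constant $\kappa$ such that every isometry $g$ of a real hyperbolic space has translation length at least $d(y,g^2y)-d(y,gy)-\kappa$, for all $y$~\cite[Chapter~9]{CDP}. Since $d_m(z)/m\to\ell_{\pi_z}(a)$, we get
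$$\ell_{\pi_z}(a)=\inf_m\frac{d_m(z)}m=\sup_m\frac{d_{2m}(z)-d_m(z)-\kappa}m.$$
So $\ell_{\pi_z}(a)$ is both upper and lower semicontinuous, as claimed.

The map $z\mapsto\big((\sigma_{\pi_z}(c_i)-t)/t^2\big)_i$ is thus continuous on $[0,2]^n$, and it changes each coordinate by at most $1/2$. By Brouwer's theorem its image contains $[1/2,3/2]^n$.

Set $\epsi=t/2$ and let $(\lambda_i)$ be as in the statement. Put $u=\min\lambda_i/(t+t^2/2)$, so that $0<u\leq1$. Each $\lambda_i/u$ lies between $t+t^2/2$ and $t(1+t/2)^2\leq t+3t^2/2$. Hence there is $z$ with $\sigma_{\pi_z}(c_i)=\lambda_i/u$ for all $i$. By~(K1) and~(K2), the kernel $K_z^u$ defines an action with stretch factors $\lambda_i$. By Proposition~\ref{prop_expand}(i), the corresponding equivariant map from $X$ is a quasi-isometric embedding, so this action is nonelementary. Its irreducible component~(K3) has the same length function and equivariantly quasi-isometric orbits. It is the required action $\pi$.
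\end{proof}

\section{A Tree of Infinite Valence}\label{sec_rado}

Let $\Gamma$ be the Rado graph. We use that every isomorphism between finite induced subgraphs of $\Gamma$ extends to an automorphism, and that every countable graph is an induced subgraph of $\Gamma$. Let $\T$ be the regular tree of countably infinite valence. Label its edges by the vertices of $\Gamma$, bijectively around each vertex. Let $G=U(\aut(\Gamma))$ be the group of automorphisms of $\T$ which induce at every vertex a permutation of the labels lying in $\aut(\Gamma)$. It is closed in $\aut(\T)$ for the topology of pointwise convergence.

The \emph{type} of a geodesic path records, at each interior vertex, whether the labels of its two edges are adjacent in $\Gamma$. Building automorphisms one vertex at a time, we see that two paths of the same length are in the same $G$-orbit if and only if they have the same type. Periodic types thus give infinitely many closed geodesics, and $G$ is not doubly transitive on its limit set $\p\T$. Nevertheless:

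\begin{prop}
Every irreducible action $\pi$ of $G$ is the irreducible component of some $\pi_\lambda|_G$.
\end{prop}

\begin{proof}
Let $v$ be a vertex. By continuity, the pointwise stabilizer $U$ of some finite subtree containing $v$ has a bounded orbit under $\pi$. By the homogeneity of $\Gamma$, the group $G$ has finitely many orbits on tuples of vertices of given size and diameter. So $G_v$ is a finite union of double cosets of $U$. It therefore has bounded orbits and fixes a point. We obtain an equivariant map $\Psi$ from the vertices of $\T$ to the hyperboloid. The number $K(x,y)=\cosh d(\Psi x,\Psi y)$ depends only on the length and the type of $[x,y]$.

Consider two types which differ at one interior vertex only. Choose distinct labels $i_1,j_1,i_2,j_2,\dots$ such that $i_p$ and $j_q$ are adjacent if and only if $p<q$. Choose vertices $x_p$ and $y_q$, in the directions $i_p$ and $j_q$ from $v$, so that $[x_p,y_q]$ has one of our two types when $p<q$ and the other when $p\geq q$. The vectors $\Psi x_p$ and $\Psi y_q$ are bounded, so after extraction they converge weakly. Since $K$ is the restriction of a continuous bilinear form,
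$$\lim_p\lim_qK(x_p,y_q)=\lim_q\lim_pK(x_p,y_q).$$
Thus $K$ takes the same value on the two types. Consequently $d(\Psi x,\Psi y)$ is a function of $d(x,y)$, and this function is subadditive. Hence $\ell_\pi=\sigma\ell$ for a constant $\sigma$, which is positive by~(K5). We conclude by~(K4), with $\lambda=e^\sigma$.
\end{proof}

\end{document}
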